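\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[a4paper,total={170mm,250mm},vcentering]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{A short proof of the refined path regularity\\ of Brownian motion and Brownian sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\'evy determined the modulus of continuity of Brownian paths, and Ciesielski placed these paths in a Besov-Orlicz space of smoothness $1/2$. Kempka, Schneider and Vyb\'\i ral found strictly smaller spaces which still contain almost every path. We derive their theorem from one variance estimate for an exponential integral. The proof needs neither order statistics nor Gaussian tail bounds. It covers signed, absolute and continuous averages of differences, and it improves a polynomial loss in the original statement to the optimal logarithmic one. The corresponding result for the Brownian sheet follows in the same way, in every dimension.\\

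{\em MSC2020 Math Subject Classifications:} 60G17, 60G15, 60G60, 46E35.
\end{abstract}

\tableofcontents

\section{Introduction}

The modulus of continuity of the Wiener process $W$ has been known since L\'evy's book \cite{Levy} of 1937. Almost surely,
\begin{equation}\label{eq:Levy}
|W_{t+h}-W_t|\le c\sqrt{h\log(1/h)}
\end{equation}
for all $t\in[0,1]$ and all small $h>0$, and the logarithm cannot be removed. It does disappear when the increments are measured by an integral. Ciesielski showed that almost all paths belong to the Besov spaces $B^{1/2}_{p,\infty}([0,1])$ with $p<\infty$ \cite{C91}, and then to the Besov-Orlicz space $B^{1/2}_{\Phi_2,\infty}([0,1])$, where $\Phi_2(u)=\exp(u^2)-1$ \cite{C93,CKR93}.

This result has been extended in many directions. Kamont \cite{Kamont} treated the Brownian sheet, and Hyt\"onen and Veraar \cite{HV08} gave a direct proof which works in Banach spaces. Stochastic convolutions are studied in \cite{OV20}, and other Gaussian and non-Gaussian processes in \cite{BBO26,CO21}. Recently, Mies \cite{Mies} found the exact asymptotic size of the Orlicz modulus of $W$.

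Kempka, Schneider and Vyb\'\i ral \cite{KSV} went below Ciesielski's space. Let $f_j$ be the step function formed by the normalized Faber coefficients of level $j$. Ciesielski's condition controls only the distribution of $f_j$. The spaces $A(\varepsilon)$ and $\widetilde A$ of \cite{KSV} control, in addition, the averages of $f_j$ and $|f_j|$ over the dyadic intervals of every level $k\le j$. The spaces $D$ and $\mathfrak D$ use continuous averages of second differences instead. The main result of \cite{KSV} says that each of these spaces contains almost all Wiener paths, and that the bivariate versions of the first two contain almost all paths of the Brownian sheet. It consists of Theorems 11, 13, 15 and 24 there; we always refer to the arXiv version.

The proof in \cite{KSV} is the only one we know. It bounds the Orlicz norms by order statistics, proves tail estimates for these under three different laws, and sums the resulting probabilities over three indices. For $D$ and $\mathfrak D$ it also uses the Karhunen-Lo\`eve expansion, an inequality of Laurent and Massart \cite{LM00}, and a Hoeffding-type inequality. The aim of this note is to prove the full result without any of these tools.

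The argument runs as follows. Let $G$ be one of the averages, multiplied by $2^{(j-k)/2}$. The identity $\E\exp(\xi^2/4)=\sqrt2$ for a standard Gaussian variable $\xi$ gives $\E\exp(G(x)^2/4)\le e^{L}$. Here we may take $L=2\log(j-k+2)$ for signed averages and $L=2^{j-k}$ for the others. The values of $G$ at distance at least $2\cdot2^{-k}$ are independent. Hence
\[
S=\int_0^1\exp\bigl(G(x)^2/8-L\bigr)\,dx
\qquad\text{satisfies}\qquad \E S\le1\quad\text{and}\quad \var S\le 4\cdot 2^{-k}e^{-L}.
\]
These variances are summable over all pairs $k\le j$, so almost surely the integrals $S$ have a common bound. Markov's inequality turns this bound into the theorem.

The ingredients have a history. Exponential integrals were used for path regularity by Garsia, Rodemich and Rumsey \cite{GRR}. Summing variances over dyadic scales is a standard way to Ciesielski's theorem, where it is applied to $p$th powers for each $p$; see the proof of \cite[Theorem 4.1]{HV08} or \cite[Section 2.3]{KSV}. We bound a supremum by a sum of squared deviations as in \cite[Section 3]{OV20}, and we write an integral of increments as a mean over shifted lattices as in \cite{HV08}. Concentration of the Orlicz modulus for processes whose distant increments are independent appears in \cite{Mies}. All these arguments involve a single scale parameter. What we add is the factor $e^{-L}$ in $S$. It makes the variances summable in the second parameter $j-k$, and it also produces exactly the Orlicz functions used in \cite{KSV}.

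Section \ref{sec:BM} deals with the Wiener process. The variance estimate is Lemma \ref{lem:main}, and the results of \cite{KSV} are contained in Theorems \ref{thm:discrete} and \ref{thm:cont}. Section \ref{sec:sheet} treats the Brownian sheet. There an index range in the definition from \cite{KSV} needs a small correction, see Remark \ref{rem:index}. Section \ref{sec:facts} proves the two elementary facts used along the way.

\section{Averages along Brownian paths}\label{sec:BM}

\subsection{Faber coefficients of Brownian paths}

Let $I=[0,1]$. For $j\in\N_0$ and $0\le m<2^j$, let $\chi_{j,m}$ be the indicator function of $I_{j,m}=[m2^{-j},(m+1)2^{-j})$. The normalized second differences of $f\in C(I)$ are
\[
\delta_jf(t)=2^{j/2}\bigl(2f(t+2^{-j-1})-f(t)-f(t+2^{-j})\bigr),\qquad 0\le t\le 1-2^{-j},
\]
and we set $\delta_jf(t)=0$ for all other $t\in\R$. We put
\begin{equation}\label{eq:fj}
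\lambda_{j,m}(f)=\delta_jf(m2^{-j})\qquad\text{and}\qquad f_j=\sum_{m=0}^{2^j-1}\lambda_{j,m}(f)\chi_{j,m}.
\end{equation}
If $v_{j,m}$ is the hat function of height one over $I_{j,m}$, then $\lambda_{j,m}(f)$ is the coefficient of $2^{-(j+2)/2}v_{j,m}$ in the Faber expansion of $f$. The definitions in \cite{KSV} use $\lambda_{j,m}(f)/2$, which leads to the same spaces.

Now let $W$ be a Wiener process with continuous paths. For $0\le t\le1-2^{-j}$, the variable $\delta_jW(t)$ is $2^{j/2}$ times the difference of two independent increments of variance $2^{-j-1}$. Therefore
\begin{equation}\label{eq:W}
\delta_jW(t)\sim\mathcal N(0,1),\quad\text{and it depends only on the increments of $W$ in $[t,t+2^{-j}]$.}
\end{equation}
In particular, for each fixed $j$ the coefficients $\xi_{j,m}=\lambda_{j,m}(W)$ are independent standard Gaussian variables. The proofs of our theorems use neither the independence of different levels nor the convergence of the Faber series.

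\subsection{Orlicz norms and Ciesielski's space}

In this subsection and the next we work on $Q=[0,1]^d$, so that the sheet is covered as well. The non-increasing rearrangement of a measurable function $g$ on $Q$ is
\[
g^*(t)=\inf\bigl\{s\ge0:\ |\{x\in Q:|g(x)|>s\}|\le t\bigr\},\qquad 0<t<1.
\]

\begin{dfn}
Let $0<a\le1$. Put $\Phi_{2,a}(u)=u^2$ for $0\le u\le1$ and $\Phi_{2,a}(u)=\exp((u^2-1)/a)$ for $u>1$. We define
\[
[g]_a=\sup_{0<t<1}\frac{g^*(t)}{\sqrt{1+a\log(1/t)}},\qquad
\|g\|_{2,a}=\inf\Bigl\{r>0:\int_Q\Phi_{2,a}\bigl(|g(x)|/r\bigr)\,dx\le1\Bigr\}.
\]
\end{dfn}

The two pieces of $\Phi_{2,a}$ are convex, and they meet at $u=1$ with slopes $2\le2/a$. So $\Phi_{2,a}$ is convex and $\|\cdot\|_{2,a}$ is a norm. Both $[g]_a$ and $\|g\|_{2,a}$ occur in \cite{KSV}. We bound each of them directly and do not need their equivalence.

Ciesielski's space $B^{1/2}_{\Phi_2,\infty}(I)$ enters only for comparison. As in \cite[Section 2.5]{KSV}, we take it in its coefficient form: it consists of the $f\in C(I)$ with $\sup_j[f_j]_1<\infty$.

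\subsection{The variance estimate}

For $k\in\N_0^d$ we write $|k|=k_1+\dots+k_d$, and $k\le j$ is meant coordinatewise. We call a jointly measurable random function $G$ on $Q$ \emph{$k$-local} if $G(x)$ and $G(y)$ are independent whenever $|x_i-y_i|\ge2\cdot2^{-k_i}$ for at least one $i$.

\begin{lem}\label{lem:main}
Let $L_n\ge1$, $n\in\N_0^d$, satisfy $\sum_ne^{-L_n}<\infty$. For all $k\le j$ in $\N_0^d$, let $G_{j,k}$ be a $k$-local random function with
\begin{equation}\label{eq:moment}
\E\exp\bigl(G_{j,k}(x)^2/4\bigr)\le\exp(L_{j-k}),\qquad x\in Q.
\end{equation}
Then there is an almost surely finite random variable $C$ such that, for all $k\le j$ and $0<t<1$,
\begin{equation}\label{eq:conclusion}
G_{j,k}^*(t)\le C\sqrt{L_{j-k}+\log(1/t)}\qquad\text{and}\qquad \|G_{j,k}\|_{2,1/L_{j-k}}\le C\sqrt{L_{j-k}}.
\end{equation}
\end{lem}

\begin{proof}
Fix $k\le j$ and put
\[
Y(x)=\exp\bigl(G_{j,k}(x)^2/8-L_{j-k}\bigr),\qquad S_{j,k}=\int_QY(x)\,dx.
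\]
By \eqref{eq:moment} we have $\E Y(x)^2\le e^{-L_{j-k}}$. The Cauchy-Schwarz inequality gives $\E S_{j,k}\le1$ and $|\cov(Y(x),Y(y))|\le e^{-L_{j-k}}$. By locality, the covariance vanishes outside a set of pairs $(x,y)$ of measure at most $4^d2^{-|k|}$. Thus
\[
\var S_{j,k}=\int_Q\int_Q\cov(Y(x),Y(y))\,dx\,dy\le4^d\,2^{-|k|}e^{-L_{j-k}}.
\]
Summing over $k$ and $n=j-k$, we see that
\[
Z=\sum_{k\le j}(S_{j,k}-\E S_{j,k})^2\qquad\text{satisfies}\qquad \E Z\le8^d\sum_ne^{-L_n}<\infty.
\]
So $M=1+\sqrt Z$ is almost surely finite, and $S_{j,k}\le M$ for all $k\le j$. Markov's inequality and convexity now give \eqref{eq:conclusion} with $C=\sqrt8\,(1+M)$, as written out in Lemma \ref{lem:Orlicz}.
\end{proof}

\subsection{Discrete averages of differences}

For $g\in L_1(I)$ and $k\in\N_0$, let $A_kg$ be the function which on each $I_{k,l}$ equals the mean of $g$ over $I_{k,l}$. Put $\widetilde A_kg=A_k|g|$.

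\begin{dfn}[{\cite[Definitions 10 and 12]{KSV}}]
Let $\varepsilon>0$. The spaces $A(\varepsilon)$ and $\widetilde A$ consist of the $f\in C(I)$ for which, respectively,
\[
\|f\|_{A(\varepsilon)}=\sup_{0\le k\le j}\frac{2^{(j-k)/2}}{(j-k+1)^\varepsilon}\,[A_kf_j]_1
\qquad\text{and}\qquad
\|f\|_{\widetilde A}=\sup_{0\le k\le j}\,[\widetilde A_kf_j]_{2^{k-j}}
\]
are finite.
\end{dfn}

The next statement contains Theorems 11 and 13 of \cite{KSV}.

\begin{thm}\label{thm:discrete}
Let $f_j$ be given by \eqref{eq:fj} with $f=W$. Almost surely there is $C<\infty$ such that, for all $0\le k\le j$ and $0<t<1$,
\begin{align}
(A_kf_j)^*(t)&\le C\,2^{(k-j)/2}\sqrt{\log(j-k+2)+\log(1/t)},\label{eq:signed}\\
(\widetilde A_kf_j)^*(t)&\le C\sqrt{1+2^{k-j}\log(1/t)}.\label{eq:absolute}
\end{align}
In particular, almost surely $\|W\|_{\widetilde A}<\infty$ and $\|W\|_{A(\varepsilon)}<\infty$ for every $\varepsilon>0$.
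\end{thm}

\begin{proof}
Let $N=2^{j-k}$. For $x\in I_{k,l}$ we have
\begin{equation}\label{eq:sums}
\sqrt N\,A_kf_j(x)=\frac1{\sqrt N}\sum_m\xi_{j,m}
\qquad\text{and}\qquad
\sqrt N\,\widetilde A_kf_j(x)=\frac1{\sqrt N}\sum_m|\xi_{j,m}|,
\end{equation}
where $m$ runs over the $N$ indices with $I_{j,m}\subset I_{k,l}$. Different $l$ involve disjoint sets of indices, so both functions are $k$-local.

The first variable in \eqref{eq:sums} is standard Gaussian. For it the left-hand side of \eqref{eq:moment} equals $\sqrt2$, so Lemma \ref{lem:main} applies with $L_n=2\log(n+2)$ and gives \eqref{eq:signed}. For the second variable the left-hand side of \eqref{eq:moment} is at most $2^{N/2}\le e^N$, by Lemma \ref{lem:Gauss}. So Lemma \ref{lem:main} applies with $L_n=2^n$, and division by $\sqrt N$ gives \eqref{eq:absolute}.

Finally, \eqref{eq:absolute} says that $\|W\|_{\widetilde A}\le C$. The claim about $A(\varepsilon)$ follows from \eqref{eq:signed}, because $\log(n+2)+u\le c_\varepsilon(n+1)^{2\varepsilon}(1+u)$ for all $n,u\ge0$.
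\end{proof}

\begin{rem}\label{rem:strict}
The terms with $k=j$ show that $A(\varepsilon)$ and $\widetilde A$ are contained in $B^{1/2}_{\Phi_2,\infty}(I)$. Thus Theorem \ref{thm:discrete} includes Ciesielski's theorem. With $t=2^{-j-1}$ it also gives $\max_m|\xi_{j,m}|\le C\sqrt{j+2}$, the coefficient form of \eqref{eq:Levy}.

Both inclusions are strict, as was noted in \cite{KSV}. To see this, take the uniformly convergent Faber series
\[
f=\sum_{k=1}^\infty\sqrt k\,2^{-k-1}\sum_{m=0}^{2^k-1}v_{2k,m}.
\]
Then $f_{2k}=\sqrt k\,\chi_{k,0}$ for $k\ge1$, and all other $f_j$ vanish. We have $[f_{2k}]_a^2=k/(1+ak\log2)$. For $a=1$ this stays between two positive constants, so $f\in B^{1/2}_{\Phi_2,\infty}(I)$. For $a=2^{-k}$ it tends to infinity. Since $A_kf_{2k}=\widetilde A_kf_{2k}=f_{2k}$, the terms with $j=2k$ give $\|f\|_{A(\varepsilon)}=\|f\|_{\widetilde A}=\infty$.
\end{rem}

\begin{rem}
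The term $\log(j-k+2)$ in \eqref{eq:signed} cannot be replaced by a function of $j-k$ of smaller order. Here we do use the classical fact that the $\xi_{j,m}$ of all levels are independent, which follows from the orthogonality of the Haar functions. It shows that the constants $\gamma_j=2^{j/2}A_0f_j$ are independent standard Gaussian variables. By the Borel-Cantelli lemmas, $\limsup_j|\gamma_j|/\sqrt{2\log j}=1$ almost surely. In particular, $\varepsilon=0$ is impossible.
\end{rem}

\subsection{Continuous averages of differences}

We now average $|\delta_jf|$ itself, without first sampling it at the dyadic points.

\begin{dfn}[{\cite[Definition 14]{KSV}}]
For $f\in C(I)$, $0\le k\le j$ and $x\in I$, put
\[
D_{j,k}f(x)=(A_k|\delta_jf|)(x),\qquad
\mathfrak D_{j,k}f(x)=2^k\int_{x-2^{-k-1}}^{x+2^{-k-1}}|\delta_jf(t)|\,dt,
\]
and
\[
\|f\|_D=\sup_{0\le k\le j}\|D_{j,k}f\|_{2,2^{k-j}},\qquad
\|f\|_{\mathfrak D}=\sup_{0\le k\le j}\|\mathfrak D_{j,k}f\|_{2,2^{k-j}}.
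\]
\end{dfn}

In the notation of \cite{KSV}, these two functions are $2^{j/2}D^2_{j,k}f$ and $2^{j/2}\mathfrak D^2_{j,k}f$. The following is Theorem 15 there, with explicit constants in (i).

\begin{thm}\label{thm:cont}
\begin{enumerate}
\item[(i)] Every $f\in C(I)$ satisfies $\frac12\|f\|_D\le\|f\|_{\mathfrak D}\le2\|f\|_D$.
\item[(ii)] Almost surely, $\|W\|_D$ and $\|W\|_{\mathfrak D}$ are finite.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1.} Let $h=2^{-k-1}$, and let $\sigma$ be the measure preserving map which swaps the two halves of every $I_{k,l}$ by translation. The window $[x-h,x+h]$ contains the half in which $x$ lies. In turn, it is covered by the dyadic intervals of length $2^{-k}$ containing $x-h$ and $x+h$. Extending $D_{j,k}f$ by zero, we get
\[
D_{j,k}f(x)\le\mathfrak D_{j,k}f(x)+\mathfrak D_{j,k}f(\sigma x),\qquad
\mathfrak D_{j,k}f(x)\le D_{j,k}f(x-h)+D_{j,k}f(x+h)
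\]
for $0\le x<1$. The triangle inequality for $\|\cdot\|_{2,2^{k-j}}$ proves (i).

\emph{Step 2.} By (i), it remains to bound $\|W\|_D$. Let $N=2^{j-k}$ and $G_{j,k}=\sqrt N\,D_{j,k}W$. Cutting $I_{k,l}$ into $N$ intervals of length $2^{-j}$, we obtain for $x\in I_{k,l}$
\[
G_{j,k}(x)=\int_0^1V(s)\,ds,\qquad\text{where}\quad
V(s)=\frac1{\sqrt N}\sum_{m=0}^{N-1}\bigl|\delta_jW\bigl(l2^{-k}+(m+s)2^{-j}\bigr)\bigr|.
\]
This depends only on the increments of $W$ in $[l2^{-k},(l+2)2^{-k}]$, so $G_{j,k}$ is $k$-local. For fixed $s$, the $N$ differences in $V(s)$ are independent by \eqref{eq:W}, and each is standard Gaussian or zero. Jensen's inequality and Lemma \ref{lem:Gauss} yield
\[
\E\exp\bigl(G_{j,k}(x)^2/4\bigr)\le\int_0^1\E\exp\bigl(V(s)^2/4\bigr)\,ds\le2^{N/2}\le e^N.
\]
Lemma \ref{lem:main} with $L_n=2^n$ gives $\|G_{j,k}\|_{2,1/N}\le C\sqrt N$ for all $k\le j$. This means that $\|W\|_D\le C$.
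\end{proof}

\section{Averages along Brownian sheets}\label{sec:sheet}

The Brownian sheet on $Q=[0,1]^d$ is the continuous centered Gaussian process $B$ with
\begin{equation}\label{eq:cov}
\E B(x)B(y)=\prod_{i=1}^d\min(x_i,y_i)=\prod_{i=1}^d\E W_{x_i}W_{y_i}.
\end{equation}
The case considered in \cite{KSV} is $d=2$.

\subsection{Faber coefficients of the Brownian sheet}

Write $T_j$, $j\in\N_0$, for the univariate operator $f\mapsto f_j$ from \eqref{eq:fj}. The two linear Faber functions form the level $-1$, and $T_{-1}f$ is the constant function $f(0)+f(1)$. For $f\in C(Q)$ and $j\in\{-1,0,1,\dots\}^d$ we put
\[
f_j=(T_{j_1}\otimes\dots\otimes T_{j_d})f,
\]
where the $i$th factor acts on the $i$th variable. For $d=2$, the function $f_j$ of \cite{KSV} is this one times a constant between $1/4$ and $1/2$, which again does not affect the spaces.

Let $f=B$ and $j\in\N_0^d$. On the box $I_{j_1,m_1}\times\dots\times I_{j_d,m_d}$ of level $j$, the function $f_j$ takes the value $\xi_{j,m}=(\lambda_{j_1,m_1}\otimes\dots\otimes\lambda_{j_d,m_d})(B)$. These values are finite linear combinations of values of $B$, so they are centered and jointly Gaussian. By \eqref{eq:cov},
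\[
\E\,\xi_{j,m}\xi_{j,m'}=\prod_{i=1}^d\E\,\lambda_{j_i,m_i}(W)\lambda_{j_i,m_i'}(W)=
\begin{cases}1&\text{if }m=m',\\0&\text{otherwise.}\end{cases}
\]
So for fixed $j$ they are again independent standard Gaussian variables.

\subsection{Function spaces and path regularity}

Let $A_{-1}$ be the identity, $A_k=A_{k_1}\otimes\dots\otimes A_{k_d}$ and $\widetilde A_kg=A_k|g|$. We call a pair $(j,k)$ \emph{admissible} if, for every $i$, either $0\le k_i\le j_i$ or $k_i=j_i=-1$.

\begin{dfn}[{cf.\ \cite[Definition 23]{KSV}}]\label{dfn:sheet}
Let $\varepsilon>0$. The spaces $A_\varepsilon(Q)$ and $\widetilde A(Q)$ consist of the $f\in C(Q)$ for which, respectively,
\[
\|f\|_{A_\varepsilon}=\sup_{(j,k)}\frac{2^{|j-k|/2}}{(|j-k|+1)^\varepsilon}\,[A_kf_j]_1
\qquad\text{and}\qquad
\|f\|_{\widetilde A}=\sup_{(j,k)}\,[\widetilde A_kf_j]_{2^{-|j-k|}}
\]
are finite. The suprema are taken over all admissible pairs.
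\end{dfn}

\begin{rem}\label{rem:index}
As printed, the definition in \cite{KSV} also allows $k_i=-1$ when $j_i\ge0$. The argument given there concerns admissible pairs, and the others cannot all be included. Indeed, take $j\in\N_0^2$ and $k=(-1,-1)$, so that nothing is averaged. The choice $t=2^{-|j|-1}$ shows that the corresponding terms of both norms of $B$ are at least $c_\varepsilon\max_m|\xi_{j,m}|$. These maxima are almost surely unbounded, because $\P(\max_m|\xi_{j,m}|\le K)\to0$ as $|j|\to\infty$ for every $K$.

Alternatively, one may keep all pairs and read $A_{-1}$ as $A_0$. This gives the spaces of Definition \ref{dfn:sheet} again, since each additional term is then at most $2^{d/2}$ times an admissible one.
\end{rem}

For $d=2$, the last assertion below is Theorem 24 of \cite{KSV}.

\begin{thm}\label{thm:sheet}
Let $d\ge1$ and $f=B$. Almost surely there is $C<\infty$ such that, for all admissible $(j,k)$ and $0<t<1$,
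\begin{align*}
(A_kf_j)^*(t)&\le C\,2^{-|j-k|/2}\sqrt{\log(|j-k|+2)+\log(1/t)},\\
(\widetilde A_kf_j)^*(t)&\le C\sqrt{1+2^{-|j-k|}\log(1/t)}.
\end{align*}
In particular, almost surely $\|B\|_{\widetilde A}<\infty$ and $\|B\|_{A_\varepsilon}<\infty$ for every $\varepsilon>0$.
\end{thm}

\begin{proof}
\emph{Step 1.} Let $k\le j$ be in $\N_0^d$. Each box of level $k$ consists of $N=2^{|j-k|}$ boxes of level $j$, and \eqref{eq:sums} holds with the sums taken over these. As before, both functions in \eqref{eq:sums} are $k$-local, and the left-hand sides of \eqref{eq:moment} are at most $\sqrt2$ and $2^{N/2}$. We apply Lemma \ref{lem:main} with
\[
L_n=(d+1)\log(|n|+2)\qquad\text{and}\qquad L_n=2^{|n|},
\]
respectively. In both cases $\sum_ne^{-L_n}<\infty$, because at most $(r+1)^{d-1}$ indices $n$ satisfy $|n|=r$. This gives the two estimates for such pairs.

\emph{Step 2.} Suppose that $j_i=k_i=-1$ exactly for the $i$ in a nonempty set $J$. Almost surely, $B$ vanishes on the faces $x_i=0$. Applying $T_{-1}$ in the variables from $J$ therefore amounts to setting them equal to one. If $J=\{1,\dots,d\}$, only the single constant $B(1,\dots,1)$ has to be bounded. Otherwise, \eqref{eq:cov} shows that we obtain a Brownian sheet in the remaining variables. Step 1 applies to it, and variables on which a function does not depend do not change its rearrangement. There are finitely many sets $J$, so one $C$ works for all of them.

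The finiteness of the norms follows as in Theorem \ref{thm:discrete}.
\end{proof}

\begin{rem}
The terms with $k=j$ give $\sup_j[f_j]_1<\infty$, the coefficient form of Kamont's Besov-Orlicz theorem \cite{Kamont}. If $f$ is the function from Remark \ref{rem:strict}, then $f(x_1)x_2\cdots x_d$ satisfies this condition but lies in neither $A_\varepsilon(Q)$ nor $\widetilde A(Q)$. So both spaces are strictly smaller than Kamont's.
\end{rem}

\section{Two facts about Gaussian variables and Orlicz spaces}\label{sec:facts}

\subsection{Gaussian variables}

For $\xi\sim\mathcal N(0,1)$ we have $\E\exp(\xi^2/4)=(2\pi)^{-1/2}\int_\R e^{-u^2/4}\,du=\sqrt2$.

\begin{lem}\label{lem:Gauss}
Let $\xi_1,\dots,\xi_N$ be independent, each of them standard Gaussian or zero. Then $V=N^{-1/2}\sum_m|\xi_m|$ satisfies $\E\exp(V^2/4)\le2^{N/2}$.
\end{lem}

\begin{proof}
By the Cauchy-Schwarz inequality, $V^2\le\sum_m\xi_m^2$. Hence $\E\exp(V^2/4)\le\prod_m\E\exp(\xi_m^2/4)\le2^{N/2}$.
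\end{proof}

\subsection{Orlicz spaces}

\begin{lem}\label{lem:Orlicz}
Let $L,M\ge1$ and let $g$ be a measurable function on $Q$ with $\int_Q\exp(g(x)^2/8-L)\,dx\le M$. Put $C=\sqrt8\,(1+M)$. Then
\[
g^*(t)\le C\sqrt{L+\log(1/t)}\quad\text{for }0<t<1,\qquad\text{and}\qquad\|g\|_{2,1/L}\le C\sqrt L.
\]
\end{lem}

\begin{proof}
Markov's inequality gives $|\{|g|>s\}|\le M\exp(L-s^2/8)$ for $s\ge0$. Therefore
\[
g^*(t)^2\le8\bigl(L+\log M+\log(1/t)\bigr)\le8(1+M)\bigl(L+\log(1/t)\bigr),
\]
which implies the first estimate. By the definition of $\Phi_{2,1/L}$,
\[
\int_Q\Phi_{2,1/L}\Bigl(\frac{|g(x)|}{\sqrt{8L}}\Bigr)\,dx\le\int_Q\Bigl(1+\exp\bigl(g(x)^2/8-L\bigr)\Bigr)\,dx\le1+M.
\]
The function $\Phi_{2,1/L}$ is convex and vanishes at zero. Dividing its argument by $1+M$ therefore makes the integral at most one, which is the second estimate.
\end{proof}

\end{document}
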